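\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\Mod{\mathrm{Mod}}
\def\diam{\mathrm{diam}}
\def\C{\mathcal{C}}
\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\def\BF{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}

\title{Uniform powers and undistorted right-angled Artin subgroups of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each surface there is a constant $C$ such that the $N$th powers of any $n$ Dehn twists generate a quasi-isometrically embedded right-angled Artin group whenever $N\ge Cn$, however the curves intersect. An analogous statement holds for conjugates of finitely many partial pseudo-Anosov classes that do not twist about their boundaries. We also extend the undistortion theorem of Clay, Leininger and Mangahas to arbitrary connected supports, annuli included. In genus at least two the linear growth in $n$ is necessary, and this answers a question of Koberda in the negative.
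\end{abstract}

\section{Introduction}

Passing to high powers removes most relations from a finite subset of the mapping class group $\Mod(S)$ of a surface $S$. For independent pseudo-Anosov classes the powers generate a free group, by work of McCarthy \cite{McC} and Ivanov \cite{Iv}. For an irredundant collection of Dehn twists and pseudo-Anosov classes on connected subsurfaces they generate a right-angled Artin group, by work of Koberda \cite{Kob}. Clay, Leininger and Mangahas \cite{CLM} proved that this group is quasi-isometrically embedded in $\Mod(S)$, and in Teichm\"uller space, when the supports are nonannular and pairwise disjoint or overlapping.

Two issues have remained. The first concerns annuli. It is suggested in \cite{CLM} that the embedding in $\Mod(S)$ should survive when Dehn twists are allowed, and Runnels \cite{Run} stated such a theorem. Oh and Park \cite{OP} found gaps in his proof of undistortion. They proved undistortion for nonannular supports, possibly nested, and left the annular case as part of a conjecture on hierarchically hyperbolic groups.

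The second concerns the exponent, which in all of these results depends on how the supports sit relative to one another. For Dehn twists, the bound of Seo \cite{Seo} is quadratic in the largest intersection number and that of Runnels is linear. Uniform exponents are known in special situations, such as two pseudo-Anosov classes \cite{Fuj} or curves whose nonzero intersection numbers are all equal \cite{Seo}.

Our main theorem addresses both issues. The terminology and a precise formulation (Theorem \ref{T:main2}) are in Section \ref{S:notation}.

\begin{theorem}\label{T:main}
Let $f_1,\dots,f_r\in\Mod(S)$ be fully supported on connected subsurfaces, which may be annular, nested or equal.
\begin{enumerate}
\item If no two are parallel, then all sufficiently high powers generate a quasi-isometrically embedded copy of the expected right-angled Artin group.
\item If they are untwisted, then any $n$ conjugates of their $N$th powers generate a quasi-isometrically embedded right-angled Artin group, for an exponent $N$ that is linear in $n$ and independent of the conjugating elements.
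\end{enumerate}
If no support is an annulus, the orbit maps of these groups to Teichm\"uller space are quasi-isometric embeddings for the Teichm\"uller and Weil--Petersson metrics.
\end{theorem}

\noindent{\bf Remarks.}

\smallskip\noindent
1. In part 2 the given elements cannot always serve as the vertex generators. For intersecting curves $a,b$, the $N$th power of the twist about $T_a^N(b)$ already lies in $\langle T_a^N,T_b^N\rangle$. Our proof finds new generators.

\smallskip\noindent
2. The exponent in part 2 depends on the conjugacy classes of the $f_i$, and the quasi-isometry constants depend on the subgroup. The threshold on translation length in \cite{CLM} is uniform in a different way, since it depends only on the supports. We do not recover that feature.

\medskip

Dehn twists are untwisted and fall into finitely many conjugacy classes, so for them the exponent depends only on $S$ and $n$.

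\begin{corollary}\label{C:twists}
There is $C=C(S)$ such that for any curves $c_1,\dots,c_n$ and any $N\ge Cn$, the group $H=\langle T_{c_1}^N,\dots,T_{c_n}^N\rangle$ is a quasi-isometrically embedded right-angled Artin subgroup of $\Mod(S)$. Its vertex generators can be chosen to be conjugates in $H$ of some of the $T_{c_i}^N$.
\end{corollary}

The growth rate in $n$ is optimal.

\begin{theorem}\label{T:sharp}
If $S$ has genus at least $2$, there is $C'$ with the following property. For every $N\ge1$ there is a set of at most $C'N$ Dehn twists whose $N$th powers are not contained in any right-angled Artin subgroup of $\Mod(S)$.
\end{theorem}

Koberda \cite[Question 1.16]{Kob} asked whether some $N$ depending only on $S$ makes the $N$th powers of any finite set of mapping classes generate a group enveloped by a right-angled Artin subgroup. Such a group is in particular contained in one, so the answer is no. For comparison, the normal closure of a high power of a twist has a partially commutative presentation by Dahmani \cite{Dah}, and Clay, Mangahas and Margalit \cite{CMM} construct normal right-angled Artin subgroups from suitably separated families of subsurfaces.

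\subsection{Plan of the paper}

Section \ref{S:notation} fixes terminology. In Section \ref{S:projections} we attach a real coordinate on the marking graph to each conjugate of each $f_i$, and build a distance $D$ from these coordinates. The key estimate, Proposition \ref{P:exchange}, controls the effect of a power of a conjugate on $D$ with only an \emph{additive} error. Section \ref{S:normal} recalls normal forms.

Section \ref{S:proof} uses the estimate twice. First, we remove the syllables of a word one at a time and show that $D$ drops at each step. This avoids the difficulty with annuli, which is that products of elements commuting with $T_\alpha$ can twist about $\alpha$ without bound \cite{Mou,OP}, so that a given syllable may leave no large projection. Second, we use $D$ to prove that a Nielsen reduction of the generating set terminates. Theorem \ref{T:sharp} is proved in Section \ref{S:sharp}, independently of the rest.

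Several ingredients are borrowed. Projections to axes are used as in \cite{BBF,Run,OP}. Counting chains of curtains comes from Petyt, Spriano and Zalloum \cite{PSZ}; see \cite[Appendix A]{DMZ} for weighted curtains in mapping class groups. The layering of words in Section \ref{S:normal} is a variant of the central form that Koberda \cite{Kob} attributes to M.~Kapovich. Nielsen reduction with a threshold depending on the number of generators appears for hyperbolic spaces in \cite{Arz,KW}.

\section{Notation and terminology}\label{S:notation}

\subsection{Right-angled Artin groups}

For a finite graph $\Gamma$ with vertices $s_1,\dots,s_n$, the group $G(\Gamma)$ is generated by the $s_i$, subject to the relations that adjacent vertices commute. We write $|\sigma|$ for word length in these generators. Quasi-isometric embeddings of groups refer to word metrics.

\subsection{Surfaces}

Throughout, $S$ is a connected oriented surface of genus $g$ with $p$ punctures and complexity $3g-3+p\ge1$. Curves are essential and simple. A \emph{subsurface} is connected and essential, and is either an annulus or has complexity at least $1$; we allow $S$ itself. Both are taken up to isotopy.

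Two distinct subsurfaces are \emph{disjoint} if they have disjoint representatives. In particular, an annulus around a boundary curve of $X$ is disjoint from $X$. Otherwise one is \emph{nested} in the other, written $X\subsetneq X'$, or they \emph{overlap}, in which case the boundary of each has nonempty projection to the other.

We write $\C(X)$ for the curve graph of $X$. This is the Farey graph in complexity $1$, and the annular arc graph, also written $\C(\alpha)$, for an annulus with core $\alpha$. Each $\C(X)$ is Gromov hyperbolic \cite{MM1,MM2}.

\subsection{Fully supported mapping classes}

A mapping class $f$ is \emph{fully supported} on a nonannular $X$ if it is the identity outside $X$ and pseudo-Anosov on $X$. It is fully supported on an annulus if it is a nonzero power of the Dehn twist about the core. In either case $f$ acts loxodromically on $\C(X)$ \cite{MM1,MM2}.

Two fully supported classes are \emph{parallel} if they have the same support $X$ and the same pair of fixed points in $\partial\C(X)$. For an annulus the second condition is automatic.

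A class fully supported on a nonannular $X$ is \emph{untwisted} if it has bounded orbits in $\C(\alpha)$ for each boundary curve $\alpha$ of $X$. Pseudo-Anosov classes on $S$ are untwisted, and we also count powers of Dehn twists as untwisted. Koberda \cite{Kob} adopts a similar convention against boundary twisting.

Here is the precise form of Theorem \ref{T:main}. We write $\T(S)$ for Teichm\"uller space.

\begin{theorem}\label{T:main2}
Let $\BF=\{f_1,\dots,f_r\}$ be fully supported on subsurfaces $X_1,\dots,X_r$.
\begin{enumerate}
\item Suppose no two of the $f_i$ are parallel, and let $\Gamma$ be the graph in which $s_i$ and $s_j$ are adjacent when $X_i$ and $X_j$ are disjoint. There is $N_0$ such that if all $|N_i|\ge N_0$, then $s_i\mapsto f_i^{N_i}$ defines an injective homomorphism $G(\Gamma)\to\Mod(S)$ which is a quasi-isometric embedding.
\item Suppose the $f_i$ are untwisted. There are integers $q,C\ge1$ with the following property. Let $n\ge1$, let $N\ge Cn$ be a multiple of $q$, and let $H$ be generated by $n$ elements, each conjugate in $\Mod(S)$ to some $f_i^N$. Then $H$ is a right-angled Artin group on at most $n$ vertices and is quasi-isometrically embedded in $\Mod(S)$. If the $f_i$ are Dehn twists, one can take $q=1$.
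\end{enumerate}
In both cases, if no $X_i$ is an annulus, then the orbit map to $\T(S)$ is a quasi-isometric embedding for the Teichm\"uller and Weil--Petersson metrics.
\end{theorem}

\section{Projections and distance estimates}\label{S:projections}

\subsection{Markings and projections}

Let $\M$ be the marking graph of \cite{MM2}. It is connected, and the orbit map $\Mod(S)\to\M$ is a quasi-isometry. Each marking has a pants decomposition as its \emph{base}. The pants graph is equivariantly quasi-isometric to the Weil--Petersson metric \cite{Br}, and that metric is bounded above by a multiple of the Teichm\"uller metric \cite{Lin}.

Let $\pi_X$ be subsurface projection, and put $d_X(u,v)=\diam(\pi_X(u)\cup\pi_X(v))$. We use the following known facts, in which $M$ depends only on $S$ and $u,v$ are markings.

\begin{enumerate}
\item[(F1)] \cite[\S2]{MM2} The set $\pi_X(u)$ is nonempty, and $d_X(u,v)\le M$ if $u,v$ are equal or adjacent. For nonannular $X$ the same bound holds if their bases are equal or adjacent in the pants graph.
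\item[(F2)] \cite{Beh} If $X$ and $X'$ overlap, then $\min\{d_X(u,\partial X'),d_{X'}(u,\partial X)\}\le M$.
\item[(F3)] (\cite[Theorem 3.1]{MM2}, in the form of \cite[\S11]{BHS}.) If $X'\subsetneq X$ and $d_{X'}(u,v)>M$, then every geodesic in $\C(X)$ from $\pi_X(u)$ to $\pi_X(v)$ passes within $M$ of $\pi_X(\partial X')$.
\item[(F4)] \cite[\S2.4]{MM2} Algebraic intersection of distinct arcs in $\C(\alpha)$ satisfies $d(x,y)=1+|x\cdot y|$ and $|x\cdot z-x\cdot y-y\cdot z|\le1$. A mapping class $h$ fixing $\alpha$ preserves this antisymmetric pairing, so $hx\cdot x$ and $hy\cdot y$ differ by at most $2$. Thus $h$ moves all vertices of $\C(\alpha)$ the same distance, up to a universal additive error.
\item[(F5)] (\cite{BF}; classical for the Farey graph.) Let $f$ be pseudo-Anosov on $X$. Given a vertex $z\in\C(X)$ and $\rho>0$, there is $m>0$ such that only finitely many mapping classes of $X$ move both $z$ and $f^mz$ by at most $\rho$. The stabilizer in $\Mod(X)$ of the pair of fixed points of $f$ is virtually cyclic. Here $\Mod(X)$ treats boundary components as punctures.
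\item[(F6)] \cite[Proposition 5.8]{BBF} There is a finite index subgroup $G_0<\Mod(S)$ such that distinct subsurfaces in the same $G_0$--orbit overlap. We may take $G_0$ to be normal.
\end{enumerate}

\subsection{Axes}

Fix $\BF$ as in Theorem \ref{T:main2}, with no further hypothesis, and fix a marking $\mu$. In this subsection $O(1)$ denotes a bound depending only on $S$, $\BF$ and $\mu$.

Let $\tau_i>0$ be the stable translation length of $f_i$ on $\C(X_i)$, and choose $v_i\in\pi_{X_i}(\mu)$. By hyperbolicity,
\[ d(f_i^av_i,f_i^bv_i)=\tau_i|a-b|+O(1). \]
For a marking $u$, put $t_i(u)=m\tau_i$, where $f_i^mv_i$ is a point of the orbit closest to $\pi_{X_i}(u)$. Since $\langle f_i\rangle$ acts freely on markings, we can make these choices so that $t_i(f_iu)=t_i(u)+\tau_i$.

An \emph{axis} is a pair $A=(h,i)$ with $h\in\Mod(S)$ and $1\le i\le r$. We associate to it
\[ X_A=hX_i,\quad f_A=hf_ih^{-1},\quad \mu_A=h\mu,\quad \tau_A=\tau_i,\quad t_A=t_i\circ h^{-1},\]
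and put $d_A(u,v)=|t_A(u)-t_A(v)|$. The group $\Mod(S)$ acts on axes by left multiplication on $h$, and
\[ t_{gA}(gu)=t_A(u),\qquad t_A(f_Au)=t_A(u)+\tau_A. \]

Axes $A,B$ are \emph{parallel} if $f_A,f_B$ are parallel, and \emph{disjoint} if $X_A,X_B$ are disjoint. In all other cases they \emph{cross}, written $A\pitchfork B$. These relations depend only on parallel classes. An axis is \emph{annular} if its support is an annulus.

\begin{proposition}\label{P:axes}
There are $\theta>0$ and $\omega\ge0$, with $\omega=0$ if the $f_i$ are untwisted, such that the following hold for all axes and markings.
\begin{enumerate}
\item[(A1)] $d_A(u,v)\le\theta$ if $u,v$ are adjacent. If $A$ is nonannular, it suffices that their bases be equal or adjacent.
\item[(A2)] If $A,B$ are parallel, then $|t_B-\iota\circ t_A|\le\theta$ for some isometry $\iota$ of $\R$.
\item[(A3)] Let $A,B_1,\dots,B_m$ be pairwise disjoint and let $g$ be a product of powers of the $f_{B_j}$. If $A$ is nonannular, or all the $B_j$ are annular, then $d_A(u,gu)\le\theta$. If $A$ is annular and disjoint from a nonannular $B$, then $d_A(u,f_B^ku)\le\theta$, unless the core of $X_A$ is a boundary curve of $X_B$. In that case $d_A(u,f_B^ku)\le\theta+\omega|k|$.
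\item[(A4)] If $A\pitchfork B$, then $\min\{d_A(u,\mu_B),d_B(u,\mu_A)\}\le\theta$.
\item[(A5)] If $B,B'$ both cross $A$ and are parallel or disjoint, then $d_A(\mu_B,\mu_{B'})\le\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $A=(h,i)$ let $O_A=\{hf_i^mv_i\}_{m\in\Z}$, a uniform quasigeodesic in $\C(X_A)$, and let $p_A$ be closest point projection to it. Up to $O(1)$, the number $d_A(u,v)$ is the distance between $p_A\pi_{X_A}(u)$ and $p_A\pi_{X_A}(v)$. Hence
\begin{equation}\label{E:lip} d_A(u,v)\le d_{X_A}(u,v)+O(1), \end{equation}
and (A1) follows from (F1). If $A,B$ are parallel, then $O_A$ and $O_B$ are at Hausdorff distance $O(1)$. Both are parametrized by arclength up to $O(1)$, which gives (A2).

\medskip\noindent\emph{Proof of (A3).}
If $A$ is nonannular, then $g$ acts trivially on $\C(X_A)$ and (\ref{E:lip}) applies. Suppose $X_A$ is an annulus with core $\alpha$. Except in the last case of the statement, $\alpha$ is nonperipheral in a component of the complement of the support of the mapping class in question. That mapping class therefore fixes a curve crossing $\alpha$, and by (F4) it moves every vertex of $\C(\alpha)$ by $O(1)$.

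In the last case there are finitely many pairs $(f_B,\alpha)$ up to conjugation. For each, the displacement of one vertex under $f_B^k$ is at most linear in $|k|$, and is bounded if $f_B$ is untwisted. Apply (F4) again.

\medskip\noindent\emph{Proof of (A4).}
The marking $\mu$ is at distance $O(1)$ from a marking whose base contains $\partial X_i$. So by (F1),
\begin{equation}\label{E:bdry} d_X(\mu_B,\partial X_B)=O(1)\quad\mbox{whenever }\pi_X(\partial X_B)\ne\emptyset. \end{equation}
If the supports overlap, (A4) follows from (F2), (\ref{E:lip}) and (\ref{E:bdry}).

Suppose $X_B\subsetneq X_A$. The markings $u_m=f_A^m\mu_A$ project to a uniform quasigeodesic in $\C(X_A)$. There is thus an interval of $O(1)$ indices such that any geodesic joining the projections of two terms on the same side of the interval stays more than $M$ from $\partial X_B$. By (F3), each of the two tails has projection of diameter at most $M$ in $\C(X_B)$. Consecutive terms are at distance $O(1)$ in $\M$, so $d_{X_B}(u_m,\mu_A)=O(1)$ for all $m$.

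Given $u$, write $t_A(u)=m\tau_A$. If $d_{X_B}(u,u_m)\le M$, then $d_B(u,\mu_A)=O(1)$. Otherwise, by (F3) and (\ref{E:bdry}), a geodesic from $\pi_{X_A}(u)$ to $\pi_{X_A}(u_m)$ passes within $O(1)$ of $\pi_{X_A}(\mu_B)$. The map $p_A$ is coarsely constant along this geodesic, so $d_A(u,\mu_B)=O(1)$.

Finally suppose $X_A=X_B=X$. As $A$ and $B$ are not parallel, $X$ is nonannular. We claim that $p_A(O_B)$ has diameter $O(1)$, and we may assume $A=(1,i)$. If the diameter is large, then $O_B$ passes within $O(1)$ of $f_i^av_i$ for all $a$ in a long interval $J$. Since $f_B$ moves the points of $O_B$ by $O(1)$, it moves these points by some $\rho=O(1)$. Take $m$ from (F5) for $f_i$, $v_i$ and $\rho$. Whenever $a,a+m\in J$, the element $f_i^{-a}f_Bf_i^a$ moves $v_i$ and $f_i^mv_i$ by at most $\rho$. If $J$ is longer than a constant, two of these elements agree in $\Mod(X)$. Then $f_B$ commutes on $X$ with a nonzero power of $f_i$, so the two are parallel. This contradiction proves the claim, and symmetrically $p_B(O_A)$ has diameter $O(1)$.

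Now let $z\in\pi_X(u)$. If $d_A(u,\mu_B)$ is large, then $z$ and $p_B(z)$ have distant projections to $O_A$, so a geodesic between them passes within $O(1)$ of $O_A$. As $p_B$ is coarsely constant on this geodesic, $p_B(z)$ is within $O(1)$ of $p_B(O_A)$. That is, $d_B(u,\mu_A)=O(1)$.

\medskip\noindent\emph{Proof of (A5).}
Let $\theta$ satisfy (A1)--(A4). It suffices to find $u$ with $d_B(u,\mu_A)>\theta$ and $d_{B'}(u,\mu_A)>\theta$. Then (A4) gives $d_A(\mu_B,\mu_{B'})\le2\theta$, and we double $\theta$.

If $B,B'$ are parallel, take $u=f_B^k\mu_A$ with $k$ large and use (A2). If they are disjoint, label them so that $B$ is annular if either is. By (A3), powers of $f_B$ change $t_{B'}$ by at most $\theta$. Take $u=f_B^kf_{B'}^l\mu_A$, choosing first $l$ and then $k$ large.
\end{proof}

\subsection{Curtains}

Set $W=10\theta$. A \emph{curtain} $c$ consists of an axis $A$ and an ordered pair $(c^-,c^+)$ of sets of markings which are, in either order,
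\[ \{t_A\le a\}\quad\mbox{and}\quad\{t_A>a+W\}\qquad\mbox{for some }a\in W\Z. \]
Its \emph{middle} is the complement of $c^-\cup c^+$. By (A1), every path in $\M$ from $c^-$ to $c^+$ has a vertex in the middle.

Write $c<e$ if every marking lies in $c^+\cup e^-$. In this case $c^-\subset e^-$, $e^+\subset c^+$, and the two middles are disjoint. It follows that $<$ is a strict partial order.

The \emph{color} of an axis, or of a curtain on it, is the $G_0$--orbit of its support. The number $F$ of such orbits is finite, and $\Mod(S)$ permutes them. By (F6), two axes of the same color are parallel or cross.

Let $P$ be a finite nonempty set of markings, $y$ a marking and $\kappa$ a color. A \emph{$\kappa$--chain from $P$ to $y$} is a sequence $c_1<\dots<c_m$ of curtains of color $\kappa$ such that
\begin{itemize}
\item $P\subset c_j^-$ and $y\in c_j^+$ for all $j$, and
\item if two of the curtains have parallel axes, then they have the same axis.
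\end{itemize}
Let $D_\kappa(P,y)$ be the greatest length of such a chain. Since the middles are disjoint,
\begin{equation}\label{E:upper} D_\kappa(P,y)\le d_{\M}(x,y)\qquad\mbox{for all }x\in P. \end{equation}
If $\kappa$ is nonannular, the second half of (A1) shows in the same way that $D_\kappa(P,y)$ is at most the pants distance between the bases of $x$ and $y$.

If the $f_i$ are untwisted, set $\epsilon=1$ and $\eta=0$. Otherwise set $\eta=1/2$ and choose $0<\epsilon\le1$ with $\epsilon F\omega\le\frac12\min_i\tau_i$. Give annular colors the weight $\epsilon_\kappa=\epsilon$ and the others the weight $\epsilon_\kappa=1$, and define
\[ D(P,y)=\sum_\kappa\epsilon_\kappa D_\kappa(P,y). \]
This function is $\Mod(S)$--invariant. Reversing chains shows that $D(x,y):=D(\{x\},y)$ is symmetric.

\subsection{The exchange estimate}

For an axis $Y$, let $\epsilon_Y$ be the weight of its color. Let $\delta_Y(P,y)$ be the distance in $\R$ from $t_Y(y)$ to the convex hull of $t_Y(P)$. Put $K_0=11FW/\epsilon$.

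\begin{proposition}\label{P:exchange}
Suppose $y=f_Y^ky'$ and $\delta_Y(P,y)>4\theta$. Then
\[ D(P,y)-D(P,y')\ge\frac{\epsilon_Y}{W}\Big(\delta_Y(P,y)-\delta_Y(P,y')-\eta\tau_Y|k|-K_0\Big). \]
\end{proposition}

\begin{proof}
Put $g=f_Y^k$. Let $U$ and $V$ be the closed $2\theta$--neighborhoods of the convex hull of $t_Y(P)$ and of $t_Y(y)$, respectively. By hypothesis they are disjoint. We cut longest chains from $P$ to $y'$ into blocks and reassemble the blocks into chains from $P$ to $y$.

\medskip\noindent\textbf{Step 1: Cutting.}
For each $\kappa$ fix a longest $\kappa$--chain from $P$ to $y'$. Call one of its curtains \emph{central} if its axis does not cross $Y$. Call a noncentral curtain $c$ \emph{early} if $\mu_Y\in c^+$ and \emph{late} if $\mu_Y\in c^-$. At most one curtain in the chain is of none of these types, and we discard it.

Early curtains precede late ones by the definition of $<$. They also precede central ones. Indeed, suppose $z<c$, with $z$ central on the axis $B$ and $c$ early on the axis $A$. These axes have the same color and are not parallel, so they cross. For a suitable $j$ we have $f_B^j\mu_B\in z^-\subset c^-$. The axes $f_B^jB$ and $Y$ cross $A$ and are parallel or disjoint, so $d_A(f_B^j\mu_B,\mu_Y)\le\theta$ by (A5). This contradicts $\mu_Y\in c^+$. Symmetrically, central curtains precede late ones.

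The chain therefore splits into consecutive, possibly empty, blocks $\mathcal E_\kappa,\mathcal Z_\kappa,\mathcal L_\kappa$ of early, central and late curtains.

If $c$ is early with axis $A$ and $u\in c^-$, then $d_A(u,\mu_Y)>\theta$, so $d_Y(u,\mu_A)\le\theta$ by (A4). This applies in particular to $u\in P$. The same holds for a late curtain and $u\in c^+$, in particular for $u=y'$. Since $g$ shifts $t_Y$ by a constant, we obtain
\begin{equation}\label{E:UV} t_Y(c^-)\subset U\ \mbox{ for $c$ early},\qquad t_Y(gc^+)\subset V\ \mbox{ for $c$ late}. \end{equation}

\medskip\noindent\textbf{Step 2: New central blocks.}
Let $\kappa_Y$ be the color of $Y$. The axes in $\mathcal Z_{\kappa_Y}$ are parallel to $Y$, so they all coincide, and (A2) gives
\[ |\mathcal Z_{\kappa_Y}|\le(\delta_Y(P,y')+2\theta)/W. \]
Let $\mathcal Z'_{\kappa_Y}$ consist of all curtains $z$ on $Y$ with $t_Y^{-1}(U)\subset z^-$ and $t_Y^{-1}(V)\subset z^+$. They are totally ordered, and there are at least $(\delta_Y(P,y)-4\theta)/W-2$ of them. Hence
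\begin{equation}\label{E:gain} |\mathcal Z'_{\kappa_Y}|-|\mathcal Z_{\kappa_Y}|\ge\big(\delta_Y(P,y)-\delta_Y(P,y')\big)/W-3. \end{equation}

For $\kappa\ne\kappa_Y$, the axes in $\mathcal Z_\kappa$ are disjoint from $Y$. Call $\kappa$ \emph{exceptional} if $Y$ is nonannular and one of these axes is supported on an annulus around a boundary curve of $X_Y$. That axis is then the only one in $\mathcal Z_\kappa$, because any other annulus of its color crosses $\partial X_Y$. For exceptional $\kappa$, form $\mathcal Z'_\kappa$ by deleting the last $\lceil\omega|k|/W\rceil$ curtains of $\mathcal Z_\kappa$ (or all of them, if there are fewer). For the remaining colors let $\mathcal Z'_\kappa=\mathcal Z_\kappa$.

\medskip\noindent\textbf{Step 3: Separation.}
Consider the three blocks $\mathcal E_\kappa,\ \mathcal Z'_\kappa,\ g\mathcal L_{g^{-1}\kappa}$, all of color $\kappa$. We claim:
\begin{enumerate}
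\item[(a)] $P\cap c^+=\emptyset$ and $y\notin c^-$ for every curtain $c$ in them;
\item[(b)] $c^-\cap e^+=\emptyset$ whenever $c$ lies in an earlier block than $e$.
\end{enumerate}
We have $P\subset c^-$ in the first block and $y\in e^+$ in the third. Together with (\ref{E:UV}), this proves (a) for these two blocks and (b) between them. If $\kappa=\kappa_Y$, the other assertions follow from (\ref{E:UV}) and the definition of $\mathcal Z'_\kappa$.

Suppose $\kappa\ne\kappa_Y$ and $z\in\mathcal Z'_\kappa$. Then $g$ preserves the support of the axis of $z$, so $g^{-1}\kappa=\kappa$. The set $z^-$ contains $P$, and contains $c^-$ for every $c\in\mathcal E_\kappa$. Let $z_*$ be the last curtain of $\mathcal Z_\kappa$. The set $z_*^+$ contains $y'$, and contains $e^+$ for every $e\in\mathcal L_\kappa$. So it remains only to show that $gz_*^+\cap z^-=\emptyset$.

If $\kappa$ is not exceptional, this holds because $z_*^+\subset z^+$ and, by (A3), $g$ changes the coordinate on the axis of $z$ by at most $\theta<W$. If $\kappa$ is exceptional, then $z$ and $z_*$ share an axis. Its coordinate differs by more than $W+\omega|k|$ between $z^-$ and $z_*^+$, while $g$ changes it by at most $\theta+\omega|k|$. This proves the claim.

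\medskip\noindent\textbf{Step 4: Reassembling.}
Delete the first and last curtain of each of the three blocks. We check that what is left is a $\kappa$--chain from $P$ to $y$. Each surviving curtain $c$ has neighbors $c_0<c<c_1$ in its block. By (a), $P$ misses $c_0^+$ and $y\notin c_1^-$, so $P\subset c^-$ and $y\in c^+$. Let $e$ survive in a later block, with predecessor $e_0$ there. By (b),
\[ u\notin c^+\ \Rightarrow\ u\in c_1^-\ \Rightarrow\ u\notin e_0^+\ \Rightarrow\ u\in e^-, \]
so $c<e$.

The condition on parallel axes holds within each block, and a central axis is never parallel to one that crosses $Y$. If $A$ occurs in the first block and $B$ in the third, then by Step 1, $t_Y(\mu_A)$ is within $\theta$ of $t_Y(P)$ and $t_Y(\mu_B)$ is within $\theta$ of $t_Y(y)$. Thus $d_Y(\mu_A,\mu_B)>2\theta$, and (A5) shows that $A,B$ are not parallel.

Finally we count. The colors $\kappa$ and $g^{-1}\kappa$ have equal weight. In each color we lost at most seven curtains in Steps 1 and 4. In an exceptional color, which has weight $\epsilon$, we lost at most $1+\omega|k|/W$ more. By (\ref{E:gain}),
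\[ D(P,y)-D(P,y')\ge\frac{\epsilon_Y}{W}\big(\delta_Y(P,y)-\delta_Y(P,y')\big)-11F-\frac{\epsilon F\omega|k|}{W}, \]
where the last term is needed only if $Y$ is nonannular, so that $\epsilon_Y=1$. The proposition follows from the choices of $\epsilon$, $\eta$ and $K_0$.
\end{proof}

\section{Normal forms in right-angled Artin groups}\label{S:normal}

Write $\sigma\in G(\Gamma)$ as a product of \emph{syllables} $s_j^e$, $e\ne0$, using as few syllables as possible. By \cite{HM}, this word is geodesic, and it is unique up to interchanging adjacent commuting syllables. Order the syllables by the transitive closure of the following relation: one precedes another if it occurs to its left and their generators are not adjacent in $\Gamma$ (equal generators included). Every linear extension of this order spells a minimal word for $\sigma$.

The minimal syllables in this order are called \emph{initial}. Their generators are distinct and pairwise adjacent. If $s_j^e$ is initial, then $\sigma=s_j^e\sigma'$, where $\sigma'$ has one syllable fewer and $|\sigma|=|e|+|\sigma'|$.

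\begin{lemma}\label{L:layer}
A minimal word for any $\sigma\ne1$ can be written $\sigma_0\sigma_1$, where $\sigma_0$ is a nonempty product of initial syllables and one of the following holds: $\sigma_1$ is empty, or for each syllable $s_j^e$ of $\sigma_0$ there is an initial syllable of $\sigma_1$ whose generator does not commute with $s_j$.
\end{lemma}

\begin{proof}
The \emph{height} of a syllable is the greatest number of terms in an increasing sequence that starts with it. Let $\sigma_0$ consist of the syllables of maximal height $h$; these are initial. If $h=1$ there are no others.

If $h>1$, each syllable $s_j^e$ of $\sigma_0$ precedes some syllable $s_l^{e'}$ of height $h-1$, and the latter is initial in $\sigma_1$. No syllable lies strictly between the two, so $s_j$ and $s_l$ are not adjacent in $\Gamma$. Also $s_j\ne s_l$, since otherwise the two syllables could be brought together and merged.
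\end{proof}

\section{The proof of Theorem \ref{T:main2}}\label{S:proof}

Both parts rest on the following criterion. Set $K=K_0+12\theta+W/\epsilon$, which depends only on $S$, $\BF$ and $\mu$.

\begin{theorem}\label{T:technical}
Let $Y_1,\dots,Y_n$ be pairwise nonparallel axes, let $P=\{\mu_{Y_1},\dots,\mu_{Y_n}\}$, and let $L_1,\dots,L_n$ be integers with
\begin{equation}\label{E:criterion} (1-\eta)\,\tau_{Y_j}|L_j|\ \ge\ \diam\, t_{Y_j}(P)+K\qquad\mbox{for all }j. \end{equation}
Let $\Gamma$ be the disjointness graph of the $Y_j$, and define $\phi:G(\Gamma)\to\Mod(S)$ by $\phi(s_j)=f_{Y_j}^{L_j}$. Then
\[ D(P,\phi(\sigma)x)\ge|\sigma|\qquad\mbox{for all }x\in P,\ \sigma\in G(\Gamma). \]
Consequently $\phi$ is injective and a quasi-isometric embedding. If no $X_i$ is an annulus, the orbit map to $\T(S)$ is a quasi-isometric embedding for both metrics.
\end{theorem}

\begin{proof}
We suppress $\phi$ and abbreviate $t_{Y_j},d_{Y_j},\delta_{Y_j},\mu_{Y_j}$ to $t_j,d_j,\delta_j,\mu_j$. Fix $x\in P$. We first prove two statements about $\sigma\ne1$, by simultaneous induction on the number of syllables.
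\begin{enumerate}
\item There is an initial syllable $s_j^e$ such that, writing $\sigma=s_j^e\sigma'$, we have $\delta_j(P,\sigma'x)\le6\theta$.
\item If $s_j^e$ is any initial syllable of $\sigma$ and $Y_i\pitchfork Y_j$, then $d_i(\sigma x,\mu_j)\le5\theta$.
\end{enumerate}
Note that in statement 1 we also have
\begin{equation}\label{E:far} \delta_j(P,\sigma x)\ge\tau_{Y_j}|eL_j|-\diam\, t_j(P)-6\theta\ge K-6\theta>4\theta. \end{equation}

\medskip\noindent\emph{Proof of Statement 1.}
Write $\sigma=\sigma_0\sigma_1$ as in Lemma \ref{L:layer}. Choose a syllable $s_j^e$ of $\sigma_0$, taking one with nonannular axis if there is one. If $\sigma_1$ is empty, then $\delta_j(P,\sigma_1x)=0$. Otherwise $\sigma_1$ has an initial syllable whose axis crosses $Y_j$, and statement 2 for $\sigma_1$ gives $\delta_j(P,\sigma_1x)\le5\theta$. By our choice of $j$ and (A3), the product of the other syllables of $\sigma_0$ changes $t_j$ by at most $\theta$. Hence $\delta_j(P,\sigma'x)\le6\theta$.

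\medskip\noindent\emph{Proof of Statement 2.}
As long as there is an initial syllable with axis disjoint from $Y_i$, remove it from the front of the word. Such a syllable is not $s_j^e$, so its axis is also disjoint from $Y_j$, and $s_j^e$ remains initial. We arrive at $\sigma=\gamma\nu$, where $\gamma$ is a word in generators whose axes are disjoint from both $Y_i$ and $Y_j$. Every initial syllable of $\nu$ has axis equal to or disjoint from $Y_j$, and not disjoint from $Y_i$. Each of these axes therefore crosses $Y_i$.

Statement 1 is now known for $\nu$; let $Y_l$ be the axis it provides. Since $\mu_i\in P$, (\ref{E:far}) gives $d_l(\nu x,\mu_i)>\theta$. So $d_i(\nu x,\mu_l)\le\theta$ by (A4), and $d_i(\nu x,\mu_j)\le2\theta$ by (A5). Translating by $\gamma$,
\[ d_{\gamma Y_i}(\sigma x,\gamma\mu_j)\le2\theta. \]
The axes $\gamma Y_i$ and $\gamma Y_j$ are parallel to $Y_i$ and $Y_j$, respectively. Thus (A2) gives $d_i(\sigma x,\gamma\mu_j)\le4\theta$, and (A5) gives $d_i(\gamma\mu_j,\mu_j)\le\theta$. This completes the induction.

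\medskip
Now take $\sigma=s_j^e\sigma'$ as in statement 1. By (\ref{E:far}), Proposition \ref{P:exchange} applies with $y=\sigma x$, $y'=\sigma'x$ and $k=eL_j$. By (\ref{E:far}) and (\ref{E:criterion}), the expression in parentheses there is at least
\[ (1-\eta)\tau_{Y_j}|eL_j|-\diam\, t_j(P)-12\theta-K_0\ \ge\ |e|K-12\theta-K_0\ \ge\ |e|W/\epsilon. \]
So $D(P,\sigma x)\ge D(P,\sigma'x)+|e|$, and induction gives $D(P,\sigma x)\ge|\sigma|$.

By (\ref{E:upper}), $|\sigma|\le F\,d_{\M}(x,\sigma x)$. This proves injectivity and the lower bound required of a quasi-isometric embedding; the upper bound holds for any orbit map of a finitely generated group. If no $X_i$ is an annulus, then only nonannular colors contribute to $D$, and we may replace $d_{\M}$ by the pants distance between the bases. This gives the lower bound for the Weil--Petersson metric, and hence for the Teichm\"uller metric.
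\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main2}, part 1]
Apply Theorem \ref{T:technical} to the axes $(1,1),\dots,(1,r)$. Here $P=\{\mu\}$, so (\ref{E:criterion}) holds once $|N_i|\ge2K/\tau_i$ for all $i$.
\end{proof}

In part 2 we will alter the generators, and two of them may become parallel. The next lemma allows us to merge them. It is the reason for the integer $q$.

\begin{lemma}\label{L:roots}
Suppose the $f_i$ are untwisted. There are $q\ge1$ and a finite set $\BF'$ of untwisted, fully supported classes such that
\begin{enumerate}
\item each $f_i^q$ is conjugate to a power of an element of $\BF'$, and
\item any two parallel conjugates of elements of $\BF'$ are equal or inverse.
\end{enumerate}
The supports of the elements of $\BF'$ are translates of the $X_i$. If the $f_i$ are Dehn twists, we may take $q=1$.
\end{lemma}

\begin{proof}
Conjugate the $f_i$ individually so that any two having parallel conjugates are themselves parallel. We choose one element $z\in\BF'$ for each parallel class among the $f_i$. If the support is an annulus, let $z$ be the Dehn twist about its core.

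Suppose the support $X$ is nonannular. By (F5), the stabilizer $E<\Mod(X)$ of the pair of fixed points has an infinite cyclic normal subgroup $E_0$ of finite index. Choose $q$ divisible by all the indices $[E:E_0]$ that arise. Let $Q$ be generated by the $f_i^q$ in this parallel class.

Restriction to $X$ maps $Q$ into $E_0$. The kernel consists of products of twists about $\partial X$ \cite[\S3.6]{FM}, and these commute with every class supported on $X$. So $Q$ is abelian. Its generators have bounded orbits in $\C(\alpha)$ for each boundary curve $\alpha$, hence so does $Q$. A nontrivial product of twists about $\partial X$ has unbounded orbits in some such $\C(\alpha)$, so the kernel is trivial. Thus $Q$ is infinite cyclic, and we let $z$ be a generator.

If $hzh^{-1}$ is parallel to $z$, then $h$ restricts to an element of $E$. Therefore $hzh^{-1}=z^{\pm1}w$, with $w$ a product of twists about $\partial X$. The elements $z$ and $hzh^{-1}$ commute and are untwisted, so the same argument gives $w=1$. Distinct elements of $\BF'$ have no parallel conjugates, by construction.
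\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main2}, part 2]
Carry out the constructions of Section \ref{S:projections} for $\BF'$ in place of $\BF$. Then $\eta=0$, all weights equal $1$, and $D$ is integer valued. Let $\tau$ be the least translation length of an element of $\BF'$, and choose $C$ so that
\[ C\tau/q>3K+K_0+16\theta. \]

A \emph{system} is a list $(Y_1,L_1),\dots,(Y_m,L_m)$ with $m\le n$, in which the $Y_j$ are axes, the $L_j$ are positive multiples of $N/q$, and the $f_{Y_j}^{L_j}$ generate $H$. The given generators provide a system. Write $\mu_j=\mu_{Y_j}$ and define
\[ \Phi=\sum_{j<l}D(\mu_j,\mu_l). \]
We show that a system which fails the hypotheses of Theorem \ref{T:technical} can be replaced by one for which the pair $(m,\Phi)$ is lexicographically smaller. This can happen only finitely often, so the theorem will follow.

If $Y_j$ and $Y_l$ are parallel for some $j\ne l$, then $f_{Y_j}=f_{Y_l}^{\pm1}$. Replace the two entries by $(Y_j,\gcd(L_j,L_l))$, which lowers $m$.

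Otherwise (\ref{E:criterion}) fails for some $Y=Y_i$. Put $g=f_Y^{L_i}$ and $\ell=\tau_YL_i$, so that
\begin{equation}\label{E:ell} \ell>n(3K+K_0+16\theta). \end{equation}
Let $a_j=t_Y(\mu_j)$, and let $a$ and $b$ be the least and greatest of these numbers. The failure of (\ref{E:criterion}) says that $b-a>\ell-K$.

Divide the indices into clusters by cutting the ordered list of the $a_j$ at every gap longer than $4\theta$. Let $J_+$ be the highest cluster and $J_-$ the lowest, with $n_+$ and $n_-$ elements. The values in $J_\pm$ span at most $4\theta n_\pm$. Since $b-a>4\theta n$, the two clusters are distinct.

We compare two moves: replace $Y_j$ by $g^{-1}Y_j$ for all $j\in J_+$, or replace $Y_j$ by $gY_j$ for all $j\in J_-$. Each leaves the generator $g$ unchanged and conjugates some of the other generators by $g^{\mp1}$, so each produces a system. Let $\Delta_+$ and $\Delta_-$ be the resulting changes in $\Phi$.

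For $d\ge0$ put
\[ \psi(d)=|d-\ell|-d=\max\{\ell-2d,\,-\ell\}, \]
a nonincreasing $2$--Lipschitz function. By invariance of $D$, the first move affects only the terms of $\Phi$ with $j\in J_+$ and $l\notin J_+$. For these we have $a_j-a_l>4\theta$. Proposition \ref{P:exchange}, applied to $\{\mu_l\}$ with $y=\mu_j$ and $y'=g^{-1}\mu_j$, gives
\[ W\big(D(\mu_l,g^{-1}\mu_j)-D(\mu_l,\mu_j)\big)\le\psi(a_j-a_l)+K_0\le\psi(b-a_l)+8\theta n_++K_0. \]
Summing, and treating the second move symmetrically, we get
\begin{align*}
W\Delta_+/n_+&\le\sum_{l\notin J_+}\psi(b-a_l)+n(8\theta n_++K_0),\\
W\Delta_-/n_-&\le\sum_{l\notin J_-}\psi(a_l-a)+n(8\theta n_-+K_0).
\end{align*}

We add these inequalities. An index $l$ in neither cluster contributes
\[ \psi(b-a_l)+\psi(a_l-a)\le\max\{2\ell-2(b-a),\,0\}\le2K. \]
An index $l\in J_-$ appears only in the first sum. It has $b-a_l>\ell-K-4\theta n$, so it contributes at most $-\ell+2K+8\theta n$. The same bound holds for $l\in J_+$. Using $n_++n_-\ge2$, we conclude that
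\begin{align*}
W\Big(\frac{\Delta_+}{n_+}+\frac{\Delta_-}{n_-}\Big)&\le2n(K+K_0)+(n_++n_-)(-\ell+2K+16\theta n)\\
&\le(n_++n_-)\big(-\ell+n(3K+K_0+16\theta)\big).
\end{align*}
This is negative by (\ref{E:ell}). So one of the two moves lowers $\Phi$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:twists}]
Let $\BF$ contain one Dehn twist from each conjugacy class, so that $\BF'=\BF$ and $q=1$. In the preceding proof every $L_j$ starts, and remains, equal to $N$. Each step either discards a repeated generator or conjugates some generators by an element of $H$.
\end{proof}

\section{The dependence on the number of twists}\label{S:sharp}

We end by proving Theorem \ref{T:sharp}, so assume $S$ has genus at least $2$. The idea is to walk from a curve to its image under $T_a^N$ through curves that all cross $a$. Vertex generators of a right-angled Artin group and their conjugates admit no such walk.

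For a curve $c$, let $\mathcal F(c)$ consist of a filling pair of curves in each component of $S\setminus c$ that is not a pair of pants. It has at most four elements.

\begin{lemma}\label{L:vertex}
Suppose a subgroup $R\cong G(\Gamma)$ of $\Mod(S)$ contains $T_c^N$ and contains $T_\gamma^N$ for every $\gamma\in\mathcal F(c)$. Then $T_c^N$ is conjugate in $R$ to a power of a vertex generator.
\end{lemma}

\begin{proof}
Let $Z$ be the group of mapping classes that fix each curve of $\mathcal F(c)$. The only curve disjoint from all of $\mathcal F(c)$ is $c$, so $Z$ fixes $c$. Since the pairs fill, $\langle T_c\rangle$ has finite index in $Z$.

We use the centralizer theorem of Servatius \cite{Ser}. After conjugating the vertex generators, we can write $t=T_c^N$ as $\rho_1^{k_1}\cdots\rho_m^{k_m}$, with the $\rho_i$ nontrivial, so that its centralizer in $R$ is
\[ \langle\rho_1\rangle\times\dots\times\langle\rho_m\rangle\times G(\Lambda). \]
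Here $\Lambda$ is spanned by the vertices adjacent to every vertex occurring in a minimal word for $t$.

Each $T_\gamma^N$ lies in this centralizer. So each $\rho_i$ commutes with $T_\gamma^N$ and therefore fixes $\gamma$. Thus all the $\rho_i$ lie in the virtually cyclic group $Z$, which forces $m=1$. Write $t=\rho^k$, and $T_\gamma^N=\rho^j\lambda$ with $\lambda\in G(\Lambda)$. Then
\[ \lambda^k=T_\gamma^{Nk}\,T_c^{-Nj}. \]
Any vertex generator $s$ occurring in $t$ commutes with this multitwist. It therefore preserves $\{\gamma\}$ or $\{\gamma,c\}$, and $s^2$ fixes $\gamma$. As this holds for every $\gamma$, we have $s^2\in Z$, and a nonzero power of $s$ lies in $\langle T_c\rangle$. Distinct vertex generators have no common nonzero power, so only one occurs in $t$.
\end{proof}

\begin{lemma}\label{L:walk}
Let $s$ be a vertex generator of $G(\Gamma)$, and let $x_0,\dots,x_m$ be conjugates of powers of vertex generators, none of which commutes with $s$. If each $x_i$ commutes with $x_{i+1}$, then $x_m\ne s^kx_0s^{-k}$ for all $k\ne0$.
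\end{lemma}

\begin{proof}
The group $G(\Gamma)$ is an HNN extension of $G(\Gamma-s)$ whose stable letter $s$ centralizes the subgroup generated by the link of $s$. In the Bass--Serre tree, $s$ translates along a line $\mathcal A$. Every edge of $\mathcal A$ is stabilized by exactly that subgroup, and $\langle s\rangle$ is transitive on these edges. So any element taking an edge of $\mathcal A$ to an edge of $\mathcal A$ commutes with $s$.

If $x_i=hs^jh^{-1}$, let $\mathcal A_i=h\mathcal A$ be its translation line. Otherwise $x_i$ is elliptic, and we let $\mathcal A_i$ be its fixed subtree. In either case $\mathcal A_i$ contains no edge of $\mathcal A$, for otherwise $x_i$ would commute with $s$. So $\mathcal A_i$ projects to a single vertex of $\mathcal A$.

Commuting elements have intersecting subtrees, so this vertex is the same for all $i$. But $x_m=s^kx_0s^{-k}$ would give $\mathcal A_m=s^k\mathcal A_0$, whose projection is a different vertex.
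\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Let $a$ bound a one-holed torus, and let $c_1,c_2$ be curves in that torus meeting once. The torus contains two disjoint essential arcs with alternating endpoints, the first missing $c_1$ and the second missing $c_2$. The other side of $a$ has positive genus, so it also contains two disjoint essential arcs with alternating endpoints. Joining the arcs gives disjoint curves $b,b'$ that cross $a$ and satisfy $T_{c_1}b=b$ and $T_{c_2}b'=b'$.

Consider the graph whose vertices are the curves crossing $a$, with edges for disjointness. Both $T_{c_1}$ and $T_{c_2}$ act on it and preserve the component containing $b$ and $b'$. Hence so does $T_a=(T_{c_1}T_{c_2})^6$. Fix a path $b=b_0,b_1,\dots,b_d=T_ab$ in this graph, and extend it by $b_{i+d}=T_ab_i$.

Given $N$, take the curves $a,b_0,\dots,b_{dN}$, together with $\mathcal F(c)$ for each curve $c$ on this list. There are at most $5(dN+2)\le C'N$ curves in all, where $C'=5(d+2)$.

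Suppose a right-angled Artin subgroup contains the $N$th powers of all the corresponding twists. By Lemma \ref{L:vertex} we may assume that $T_a^N=s^k$ for a vertex generator $s$, and each $x_i=T_{b_i}^N$ is conjugate to a power of a vertex generator. No $x_i$ commutes with $s$, because $b_i$ crosses $a$. Consecutive $x_i$ commute. Since $b_{dN}=T_a^Nb_0$, we have $x_{dN}=s^kx_0s^{-k}$, contrary to Lemma \ref{L:walk}.
\end{proof}

\noindent{\bf Remark.} Let $N(n)$ be the least integer such that, for all $N\ge N(n)$, the $N$th powers of any $n$ Dehn twists generate a right-angled Artin group. In genus at least $2$, Corollary \ref{C:twists} and Theorem \ref{T:sharp} give $\lfloor n/C'\rfloor<N(n)\le Cn$. We do not know whether $q$ and $C$ in Theorem \ref{T:main2} can be chosen to depend only on $S$ when partial pseudo-Anosov classes are present.

\end{document}
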